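\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fr{\mathfrak{r}}
\def\tu{\tilde u}
\def\js{\langle s\rangle}
\def\jp{\langle s_+\rangle}

\title{Effective boundary value problems for waves in periodic media\\ on arbitrary timescales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long waves in a medium of period $\eps$ obey dispersive effective equations on every timescale $\eps^{-\alpha}$, but this theory has been confined to the whole space and the torus. We extend it to the Dirichlet problem in bounded $C^{1,1}$ domains, in any dimension and for bounded measurable coefficients. The effective equation of order $2m+2$ produced by the Boussinesq trick of Abdulle and Pouchon is given clamped boundary conditions. In a domain of size $L$, its solution approximates the wave in $L^2$ with error $O(\eps+\eps t/L+\eps^{2m+2}t)$. No boundary layer has to be computed, and glancing waves are allowed. An example shows that the term $\eps t/L$ cannot be improved by a model built from the effective tensors alone. We also prove that, in a fixed domain, the effective problem gives all Dirichlet eigenvalues below $\eps^{-2+1/(m+1)}$ with relative error $O(\eps)$.
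\end{abstract}

\section{Introduction}

In the ultrasonic testing of composites and in phononic crystals, waves travel many wavelengths through a finely structured body and are reflected at its boundary. A basic model is the Dirichlet problem
\begin{equation}\label{eq:wave}
\begin{aligned}
&\partial_t^2u^\eps-\nabla\cdot\big(a(\tfrac x\eps)\nabla u^\eps\big)=f \quad\text{in }(0,\infty)\times\Omega,
\qquad u^\eps=0\quad\text{on }(0,\infty)\times\partial\Omega,\\
&u^\eps(0)=u_0,\qquad \partial_tu^\eps(0)=u_1 .
\end{aligned}
\end{equation}
Here $a$ is periodic, $\eps\ll1$, and the data have wavelength of order one. The domain has size $L\ge1$, which may be any negative power of $\eps$.

On bounded time intervals, $u^\eps$ is close to the solution of the homogenized wave equation \cite{BFM}. Dispersion appears at times of order $\eps^{-2}$ \cite{SS}, and effective equations for that timescale were justified in \cite{DLS,AP16}. Arbitrary timescales $\eps^{-\alpha}$ were reached by Benoit and Gloria \cite{BG}, Allaire, Lamacz and Rauch \cite{ALR}, Abdulle and Pouchon \cite{AP}, and Duerinckx, Gloria and Ruf \cite{DGR}. These long-time results are set in the whole space or on a torus.

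A boundary creates two difficulties. First, an effective equation of high order needs extra boundary conditions, and \eqref{eq:wave} suggests none. Second, the usual proofs construct an approximate solution with residual $O(\eps^{\alpha+1})$. Near a boundary this requires layers of high order, while already the first layer depends on arithmetic properties of the normal \cite{GM,AKMP}. Dispersive models with boundary conditions have been derived in one dimension \cite{CG,CL} and in half-spaces aligned with the lattice \cite{Ben}. To our knowledge, no error estimate on dispersive timescales is available in a general domain of dimension $d\ge2$.

This paper has two main results. The first is such an estimate, at every order. We use the idea of \cite{AP}: the effective equation is substituted into itself, and the resulting freedom is spent on making both its mass and its stiffness positive. Positivity then defines a boundary value problem. We prove that its solution satisfies
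\[
\|u^\eps(t)-\tu(t)\|_{L^2(\Omega)}\le C\Big(\eps+\frac{\eps t}{L}+\eps^{2m+2}t\Big),
\]
where $2m+2$ is the order of the equation. Thus the boundary costs $O(\eps)$ per crossing of the domain, whatever the number of wavelengths in one crossing. The second result compares the eigenvalues of the two problems, index by index, up to a fixed fraction of the scale $\eps^{-2}$.

Section~\ref{sec:first} introduces the effective problems, states the error estimate and relates it to earlier work. Section~\ref{sec:second} concerns the eigenvalues. Section~\ref{sec:example} contains the example showing optimality. The proofs are collected in Section~\ref{sec:proofs}.

\subsection*{Definitions and notation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^d)$. Functions in $H^k_0(\Omega)$ are extended by zero, and $H^0_0=L^2$. For a symbol $p$, the Fourier multiplier is $p(D)$, with $D=-i\nabla$. We use the pointwise notation
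\[
|w|_n^2=\sum_{|\mu|\le n}|\partial^\mu w|^2,\qquad |\nabla w|_n^2=\sum_{1\le|\mu|\le n+1}|\partial^\mu w|^2 .
\]
Functions are real valued, except where a Fourier transform is taken.

\subsection*{Settings of the problem}

The matrix $a(y)$ is real, symmetric, measurable, bounded, uniformly elliptic and periodic with cell $Y$. We fix a bounded $C^{1,1}$ domain $\Omega_1\subset\R^d$, $d\ge1$, and set
\[
\Omega=L\,\Omega_1,\qquad 0<\eps\le1\le L .
\]
No relation between $\Omega$ and the lattice is assumed. Constants $C,c$ depend only on $a$, $\Omega_1$ and the effective equation chosen below. They never depend on $\eps$, $L$ or $t$.

\section{First main result: effective boundary value problems and a priori error estimate}\label{sec:first}

\subsection{Derivation of the effective boundary value problems}

We recall a standard fact from Bloch theory \cite{CV}. For $\xi$ near $0$, the cell problem
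\begin{equation}\label{eq:bloch}
-(\nabla+i\xi)\cdot a\,(\nabla+i\xi)\phi=\ell(\xi)\,\phi,\qquad \frac1{|Y|}\int_Y\phi=1,
\end{equation}
has a solution $(\phi(\cdot,\xi),\ell(\xi))\in H^1_{\rm per}(Y)\times\R$ that is analytic in $\xi$ and equals $(1,0)$ at $\xi=0$. The function $\ell$ is even and $\phi(\cdot,-\xi)=\overline{\phi(\cdot,\xi)}$. We write $\ell=\sum_{r\ge0}\ell_r$, with $\ell_r$ homogeneous of degree $2r+2$. Then $\ell_0(\xi)=a^0\xi\cdot\xi$, where $a^0$ is the homogenized tensor. The Taylor coefficients of $\phi$ are the high order correctors. By \cite{AP}, $\ell_r$ can be computed from the correctors of order at most $r+1$.

Truncating $\ell$ does not give a positive operator in general, because $\ell_1\le0$ \cite{COV}. The Boussinesq trick replaces the truncation by a quotient of two positive polynomials.

\begin{definition}\label{def:family}
For an integer $m\ge0$, the family $\mathcal E_m$ consists of the pairs $(P,Q)$ of real even polynomials, of degrees $2m+2$ and $2m$, such that $Q(0)=1$ and
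\begin{enumerate}
\item[(i)] $Q(\xi)\ge c(1+|\xi|^2)^m$ and $P(\xi)\ge c|\xi|^2(1+|\xi|^2)^m$ on $\R^d$, for some $c>0$;
\item[(ii)] $P(\xi)-Q(\xi)\ell(\xi)=O(|\xi|^{2m+4})$ as $\xi\to0$.
\end{enumerate}
\end{definition}

The construction of \cite{AP}, with strict inequalities, shows that $\mathcal E_m$ is not empty. Put $Q_0=1$, $P_0=\ell_0$, and successively
\[
Q_r=\delta_r\,\ell_0^{\,r},\qquad P_r=\delta_r\,\ell_0^{\,r+1}+\sum_{j=0}^{r-1}Q_j\,\ell_{r-j}\qquad(1\le r\le m),
\]
with $\delta_r>0$ so large that $P_r>0$ on the unit sphere. Then $P=\sum P_r$ and $Q=\sum Q_r$ satisfy (i) and (ii).

For $(P,Q)\in\mathcal E_m$, the \emph{effective problem} is
\begin{equation}\label{eq:eff}
\begin{aligned}
&Q(\eps D)\,\partial_t^2\tu+\eps^{-2}P(\eps D)\,\tu=Q(\eps D)f\quad\text{in }(0,\infty)\times\Omega,
\qquad \tu(t)\in H^{m+1}_0(\Omega),\\
&\tu(0)=u_0,\qquad\partial_t\tu(0)=u_1 .
\end{aligned}
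\end{equation}
So $\tu$ and its first $m$ normal derivatives vanish on $\partial\Omega$. For $m=0$ this is the homogenized Dirichlet problem.

By (i), the form $(Q(\eps D)v,w)$ is an inner product on $H^m_0(\Omega)$. In that space, the form $\eps^{-2}(P(\eps D)v,w)$ on $H^{m+1}_0(\Omega)$ defines a positive self-adjoint operator with compact resolvent. We denote its eigenvalues by $\tilde\mu_1\le\tilde\mu_2\le\cdots$. Expansion in eigenfunctions shows that \eqref{eq:eff} is well posed for $(u_0,u_1)\in H^{m+1}_0\times H^m_0$ and $f\in L^1_{\rm loc}([0,\infty);H^m_0)$. When $f=0$, the energy
\[
E=(Q(\eps D)\partial_t\tu,\partial_t\tu)+\eps^{-2}(P(\eps D)\tu,\tu)
\]
is conserved. It is the sum of the energies $E_j$ of the eigenmodes.

\subsection{A priori error estimate}

\begin{theorem}\label{thm:main}
Let $(P,Q)\in\mathcal E_m$, and let $u^\eps$ and $\tu$ solve \eqref{eq:wave} and \eqref{eq:eff}.

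\textup{(a)} Let $K=2(m+2)^2$. If $u_0,u_1\in H^K_0(\Omega)$ and $f\in L^1(0,t;H^K_0(\Omega))$, then
\begin{equation}\label{eq:main}
\|u^\eps(t)-\tu(t)\|\le C\Big(\eps+\frac{\eps t}L+\eps^{2m+2}t\Big)
\Big(\|u_0\|_{H^K}+\|u_1\|_{H^K}+\|f\|_{L^1(0,t;H^K)}\Big).
\end{equation}

\textup{(b)} If $f=0$ and $(u_0,u_1)\in H^{m+1}_0(\Omega)\times H^m_0(\Omega)$, then
\begin{equation}\label{eq:spec}
\|u^\eps(t)-\tu(t)\|\le C\eps\Big(1+\frac tL\Big)E^{1/2}+C\eps^{2m+2}t\,\N,
\qquad \N^2=\sum_{\eps^2\tilde\mu_j\le1}\tilde\mu_j^{\,2m+2}E_j .
\end{equation}
\end{theorem}

Given an integer $\alpha\ge0$, take $m=\lfloor\alpha/2\rfloor$ and $L\ge\eps^{-\alpha}$. Then the error is $O(\eps)$ for $t\le T\eps^{-\alpha}$. This is the accuracy that \cite{AP} obtains on the torus, with an equation of the same order. For general $L$, the error is small whenever $t\ll\min(L/\eps,\eps^{-2m-2})$.

\subsection{Comparison with other results in the literature}

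In general bounded domains, rates of convergence for \eqref{eq:wave} were proved by Meshkova \cite{Mes} and by Lin and Shen \cite{LS}. They concern the homogenized equation, which has no dispersion and cannot in general be accurate beyond $t\sim\eps^{-2}$. The models of \cite{CG,CL,Ben} include the first dispersive term and resolve the boundary layer. They are more accurate than \eqref{eq:eff} at each reflection, but are restricted to one dimension or to flat boundaries. Lebeau \cite{Leb} used Bloch waves in a bounded domain to prove observability for an oscillating density. That analysis follows the energy of a wave, whereas \eqref{eq:main} also controls its phase.

Our proof does not construct an approximate solution. The adaptation operator of \cite{AP}, summed to all orders, is applied through its adjoint to the zero extension of a wave. The result solves an effective equation in $\R^d$ exactly, with a source near $\partial\Omega$. It then suffices to show that little energy lies within one period of the boundary, for \eqref{eq:wave} and for \eqref{eq:eff} alike.

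That bound is a form of the hidden regularity of \cite{LLT}, and we prove it with a multiplier of Rellich--Morawetz type \cite{Mor}. Boundary estimates for spectral packets in periodic media go back to Kenig, Lin and Shen \cite{KLS}. In a fixed domain, Geng, Wang and Wang \cite{GWW} and Huang and Zhuge \cite{HZ} have recently proved boundary observability for eigenvalues up to order $\eps^{-1}$ and $\eps^{-4/3}$, respectively. The second threshold is where dispersion becomes visible in unit time, so our case $m=0$ may overlap with estimates behind \cite{HZ}. The cases $m\ge1$ go beyond that threshold.

\section{Second main result: approximation of the Dirichlet spectrum}\label{sec:second}

Let $\A^\eps$ be the Dirichlet realization of $-\nabla\cdot a(x/\eps)\nabla$ in $\Omega$, with eigenvalues $\mu_1^\eps\le\mu_2^\eps\le\cdots$. Define $\A^0$ and $\mu_k^0$ in the same way from $a^0$. For $L=1$, Kenig, Lin and Shen \cite{KLS} proved that $|\mu^\eps_k-\mu_k^0|\le C\eps(\mu_k^0)^{3/2}$. The relative error in this bound grows like the frequency. The effective problems remove this growth.

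\begin{theorem}\label{thm:eig}
Let $(P,Q)\in\mathcal E_m$. There is $\delta_0>0$, independent of $\eps$ and $L$, such that
\[
|\mu_k^\eps-\tilde\mu_k|\le C\mu_k^\eps\Big(\frac\eps L+(\eps^2\mu_k^\eps)^{m+1}\Big)
\qquad\text{whenever }\eps^2\mu_k^\eps\le\delta_0 .
\]
\end{theorem}

For $L=1$ and small $\eps$, the relative error is $O(\eps)$ for all $\mu^\eps_k\le\eps^{-2+1/(m+1)}$. The case $m=0$ of the two theorems gives the following statement about classical homogenization.

\begin{corollary}\label{cor:classical}
For $L=1$, all $k\ge1$ and all $t\ge0$,
\begin{gather*}
|\mu_k^\eps-\mu_k^0|\le C\big(\eps\mu_k^0+\eps^2(\mu_k^0)^2\big),\\
\big\|\cos(t\sqrt{\A^\eps})u_0-\cos(t\sqrt{\A^0})u_0\big\|\le C\eps(1+t)\,\|(\A^0)^{3/4}u_0\| .
\end{gather*}
\end{corollary}

\begin{proof}
By the min-max principle, $\mu_k^\eps$ and $\mu_k^0$ are comparable. So the first bound is trivial when $\eps^2\mu_k^\eps>\delta_0$, and it follows from Theorem~\ref{thm:eig} otherwise. For the second, split $u_0$ at the eigenvalue $\eps^{-4/3}$ of $\A^0$. Apply \eqref{eq:spec} to the lower part. The upper part has norm at most $\eps\|(\A^0)^{3/4}u_0\|$, and both cosines are contractions.
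\end{proof}

The order $3/2$ of regularity is the one required in the whole space by Dorodnyi and Suslina \cite{DS}.

\section{An example: optimality of the boundary term}\label{sec:example}

The effective tensors are unchanged when the medium is translated, but the reflected wave is not. The following computation is in the spirit of Santosa and Vogelius \cite{SV}. Let $\Omega=(0,1)$, let $\eps^{-1}$ be a half-integer, and put
\[
a_\pm(y)=\big(1\pm\tfrac12\sin2\pi y\big)^{-1}.
\]
The two media are translates of each other, so they have the same function $\ell$.

The variable $z=\int_0^xa_\pm(x'/\eps)^{-1}dx'$ ranges over an interval of length $Z_\pm=1\pm\eps/(2\pi)$. The eigenvalue equation becomes $-\varphi_{zz}=\mu\,a_\pm\varphi$. As a function of $z$, the weight $a_\pm$ has period $\eps$ and mean one. Two integrations by parts therefore give
\[
\Big|\int(a_\pm-1)\varphi^2\,dz\Big|\le C\eps^2\|\varphi\|_{H^2}^2\qquad\text{for }\varphi\in H^2\cap H^1_0(0,Z_\pm).
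\]
Insert the first eigenfunctions for the weights $a_\pm$ and $1$, which are bounded in $H^2$, into the two Rayleigh quotients. This yields
\[
\sqrt{\mu_1^\pm}=\pi/Z_\pm+O(\eps^2)=\pi\mp\eps/2+O(\eps^2).
\]
Hence no model determined by $\ell$, $\eps$ and $\Omega$ approximates both first eigenvalues with error $o(\eps)$.

Now take $u_1=f=0$ and $u_0\in C_c^\infty(0,1)$ with $(u_0,\sin\pi x)\ne0$. Fix $\tau\in(0,1)$ and let $t$ be a half-integer nearest to $\tau/\eps$. Both normalized first eigenfunctions tend to $\sqrt2\sin\pi x$ in $L^2$, and
\[
\cos\big(t\sqrt{\mu_1^\pm}\big)=\pm\sin(\pi t)\sin(\tau/2)+o(1).
\]
So the two waves satisfy $\liminf_{\eps\to0}\|u^\eps_+(t)-u^\eps_-(t)\|\ge c\tau$. For such models, the term $\eps t/L$ in \eqref{eq:main} cannot be replaced by $o(\eps)\,t/L$.

\section{Proofs of the main results}\label{sec:proofs}

We divide $x$ and $t$ by $\eps$. From now on $\eps=1$, and $L\ge1$ stands for $L/\eps$. After a linear change of variables, which alters only $\Omega_1$ and the lattice, we may also assume that $a^0$ is the identity.

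Let $s$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Put $\js=1+|s|$ and $\jp=1+\max(s,0)$. In a collar $|s|<c_0L$ we have $|\nabla s|=1$ and $|\nabla^2s|\le C/L$, and we write $\partial_s=\nabla s\cdot\nabla$. For $k\ge0$,
\begin{equation}\label{eq:hardy}
\|\js^{-k-1}w\|\le C_k\|\js^{-k}\nabla w\|\qquad\text{for }w\in H^1_0(\Omega).
\end{equation}
In the collar this is Hardy's inequality along the normals. In the rest of $\Omega$ it is Poincar\'e's inequality, since $\js$ is comparable to $L$ there. We fix a smooth function $\theta$, with derivatives bounded independently of $L$, such that $\theta=1$ for $s\le1$ and $\theta=0$ for $s\ge2$.

\subsection{The adaptation operator and its adjoint}

We treat two \emph{models} at the same time:
\[
\begin{array}{llll}
\text{heterogeneous:}& n=0,& \fa(w,v)=(a\nabla w,\nabla v),& \fm(w,v)=(w,v);\\[2pt]
\text{effective:}& n=m,& \fa(w,v)=(P(D)w,v),& \fm(w,v)=(Q(D)w,v).
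\end{array}
\]
In both, $\fa$ is the integral of a bilinear expression with bounded coefficients in the derivatives of orders $1$ to $n+1$. The same holds for $\fm$ with orders $0$ to $n$. Moreover $\fa(w,w)$ is comparable to $\int|\nabla w|_n^2$, and $\fm(w,w)$ to $\int|w|_n^2$. For the effective model this is Definition~\ref{def:family}(i).

Let $\A$ be the operator of the form $\fa$ on $H_0^{n+1}(\Omega)$ in the space $(H^n_0(\Omega),\fm)$. The square roots of its eigenvalues are called \emph{frequencies}. They are at least $c/L$. Unless stated otherwise, $w$ is a finite combination of eigenfunctions. A \emph{wave} is a solution of $\ddot u+\A u=0$ with such data, and its energy is $E(u)=\fa(u,u)+\fm(\dot u,\dot u)$.

Fix real even functions $\sigma,\sigma_1\in C_c^\infty(\R^d)$ with values in $[0,1]$, such that $\sigma=1$ near $0$ and $\sigma_1=1$ on $\operatorname{supp}\sigma$. Put
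\[
p=|\xi|^2+\rho,\qquad \rho=\sigma_1\cdot(\ell-|\xi|^2)\quad\text{or}\quad\rho=\sigma_1\cdot(P/Q-|\xi|^2),
\]
according to the model. Then $\rho\in C_c^\infty$ is real, even and $O(|\xi|^4)$. We take $\operatorname{supp}\sigma_1$ so small that \eqref{eq:bloch} is solvable there, that $p\ge|\xi|^2/2$, and that it contains no nonzero point of the dual lattice. The adaptation operators of the two models are
\[
\B v(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\phi(x,\xi)\sigma(\xi)\hat v(\xi)\,d\xi
\qquad\text{and}\qquad \B=(\sigma/Q)(D).
\]
Both preserve real functions. By \eqref{eq:bloch} in the first case, and directly in the second,
\begin{equation}\label{eq:inter}
\fa(w,\B v)=\fm(w,\B\,p(D)v)\qquad\text{for Schwartz functions }v.
\end{equation}
Define $J$ by $(Jw,v)=\fm(w,\B v)$. So $J=\B^*$ for the heterogeneous model and $J=\sigma(D)$ for the effective one. The Fourier transform of $Jw$ is supported in $\operatorname{supp}\sigma$.

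A weight $\zeta>0$ is called \emph{moderate} if $\zeta(x)\le(1+|x-y|)^{N_0}\zeta(y)$ for all $x,y$, with $N_0$ depending only on $m$.

\begin{lemma}\label{lem:adapt}
For every moderate weight $\zeta$ and all $w,v\in H^1(\R^d)$,
\begin{gather}
\|\zeta Jw\|\le C\|\zeta w\|,\qquad
\|\zeta(Jw-w)\|+\|\zeta\nabla Jw\|+\|\zeta\nabla^2Jw\|\le C\|\zeta\nabla w\|,\label{eq:J}\\
\|\B v\|\le C\|v\|,\qquad\|\B v-v\|\le C\|\nabla v\|.\label{eq:B}
\end{gather}
If $w$ is a combination of eigenfunctions, then for every $k\ge0$
\begin{equation}\label{eq:G}
p(D)Jw=J\A w+Gw,\qquad
\|\js^kGw\|^2\le C_k\int_{0<s<2}\big(|\nabla w|_n^2+|\A w|_n^2\big),
\end{equation}
where $G$ is a linear operator.
\end{lemma}

\begin{proof}
Let $b(x,x')$ be the kernel of $\B$, and let $B(x)$ be the unit ball centred at $x$. Integration by parts in $\xi$ gives
\begin{equation}\label{eq:kernel}
\|\partial^\mu_{x'}b(\cdot,x')\|_{H^{n+1}(B(x))}\le C_{\mu,k}(1+|x-x'|)^{-k}\qquad\text{for all }\mu,k .
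\end{equation}
The kernel of $J$ is either the transpose of $b$ or a Schwartz convolution kernel. This proves the first bounds in \eqref{eq:J} and \eqref{eq:B}.

Both $\B$ and $J$ reproduce constants. This is clear for the effective model. For the heterogeneous one, $\B1=\phi(\cdot,0)=1$. Expanding $\phi$ in a Fourier series in $x$ gives $\int\B v=\int v$, because $\phi$ has mean one and $\sigma$ vanishes at the nonzero dual lattice points. Hence $J1=1$. Now subtract from $w$ its mean over $B(x)$. By \eqref{eq:kernel} and Poincar\'e's inequality on balls centred at $x$,
\[
\int_{B(x)}\big(|Jw-w|^2+|\nabla Jw|^2+|\nabla^2Jw|^2\big)\le C_k\int(1+|x-y|)^{-k}|\nabla w(y)|^2\,dy .
\]
Multiply by $\zeta(x)^2$ and integrate to get \eqref{eq:J}. The same argument bounds $\B v-v$.

Finally put $g(\varphi)=\fa(w,\varphi)-\fm(\A w,\varphi)$ and $Gw(x')=g(b(\cdot,x'))$. The identity in \eqref{eq:G} is then \eqref{eq:inter}. The functional $g$ vanishes on $H^{n+1}_0(\Omega)$, so
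\[
|g(\varphi)|=|g(\theta\varphi)|\le C\int_{0<s<2}\big(|\nabla w|_n+|\A w|_n\big)|\varphi|_{n+1}.
\]
Together with \eqref{eq:kernel}, this gives the estimate in \eqref{eq:G}.
\end{proof}

\subsection{The energy near the boundary}

Put $N=m+3$ and define the Hilbertian seminorm
\[
\Gamma(w)^2=\|\js^NGw\|^2+\|\js^{-N}Jw\|^2+\|\nabla^{m+2}Jw\|^2 .
\]
Lemma~\ref{lem:adapt} and \eqref{eq:hardy} give the crude bound
\begin{equation}\label{eq:crude}
\Gamma(w)^2\le C\big(\fa(w,w)+\fm(\A w,\A w)\big).
\end{equation}
The main step is to improve it when the frequencies of $w$ are close together.

\begin{proposition}\label{prop:packet}
In either model, let $w$ have frequencies in $[\omega,\omega+\delta]\cap[0,1]$, where $\omega,\delta\ge0$. Then
\[
\Gamma(w)^2\le C\eta\,\fa(w,w),\qquad \eta=\delta+L^{-1}+\omega^{2m+2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:crude} we may assume that $\eta$ is below a small constant. Then $\omega$ and $1/L$ are small too. Normalize $\fa(w,w)=1$, and put $v=Jw$ and $h=\A w-\omega^2w$. By the spectral theorem and \eqref{eq:G},
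\begin{equation}\label{eq:quasi}
\|h\|_{H^n}\le C\eta,\qquad\omega\|w\|\le C,\qquad (p(D)-\omega^2)v=Gw+Jh .
\end{equation}
By \eqref{eq:J} and \eqref{eq:hardy}, the norms $\|\nabla v\|$, $\|\nabla^2v\|$, $\omega\|v\|$ and $\|\js^{-1}v\|$ are bounded.

Let $M=2m+2$. For a large $R\ge1$ and a small $\beta\in[0,1]$, to be chosen, set
\[
\psi=(1+|s|/R)^{-M},\qquad I=\int\psi\js^{-2}w^2,\qquad H_\beta=\int\psi\js^{-\beta}|\nabla w|_n^2 .
\]
In this proof, $C$ is independent of $R$ and $\beta$, while $C_R$ may depend on $R$. The weight $\psi$ is moderate uniformly in $R$, and $\js^{-M}\le\psi\le R/\js$. So Lemma~\ref{lem:adapt} and \eqref{eq:hardy} give
\begin{equation}\label{eq:near}
\|\jp^{-N}v\|^2+\|\jp^{1-N}\nabla v\|^2+\|\js^NGw\|^2\le C(H_\beta+\eta).
\end{equation}
Where $\omega\js\le1/R$ we have $\omega^2\le R^{-2}\js^{-2}$. Elsewhere $\psi\le(R^2\omega)^M\le C_R\eta$. Therefore
\begin{equation}\label{eq:omega}
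\omega^2\int\psi w^2\le R^{-2}I+C_R\eta .
\end{equation}
We shall prove $H_\beta\le C\eta$ by bounding $H_\beta$ and $I$ in terms of each other.

\medskip\noindent\emph{Step 1: a weighted energy inequality.}
We claim that, for small $\beta\ge0$ and large $R$,
\begin{equation}\label{eq:cacc}
H_\beta\le C(\beta^2+R^{-\beta})I+C_R\eta .
\end{equation}
Let $\zeta$ be the mollification of $(\psi\js^{-\beta})^{1/2}$ at unit scale. Then $\zeta^2$ is comparable to $\psi\js^{-\beta}$, and
\[
|\partial^\mu\zeta|\le Cq\zeta\quad(1\le|\mu|\le n+1),\qquad q=\frac\beta\js+\frac1{R+|s|}.
\]
By Leibniz' rule, $\partial^\mu(\zeta w)=\zeta\partial^\mu w+O(q\zeta|w|_n)$ for $|\mu|\le n+1$, and similarly for $\zeta^2w$. Coercivity of $\fa$, applied to $\zeta w$, gives
\[
\int\zeta^2|\nabla w|_n^2\le C|\fa(w,\zeta^2w)|+C\int\zeta^2\big(q|w|_n|\nabla w|_n+q^2|w|_n^2\big).
\]
Since $\zeta^2w\in H^{n+1}_0(\Omega)$, we have $\fa(w,\zeta^2w)=\fm(\omega^2w+h,\zeta^2w)$. Now use Young's inequality and $|w|_n^2\le w^2+|\nabla w|_n^2$. As $q$ and $\omega$ are small, the derivatives can be absorbed, and
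\[
H_\beta\le C\int\psi\js^{-\beta}(q^2+\omega^2)w^2+C\int\psi\,|h|_n|w|_n .
\]
The last integral is at most $C_R\eta$, by \eqref{eq:quasi} and \eqref{eq:hardy}. Also $\js^{-\beta}q^2\le2(\beta^2+R^{-\beta})\js^{-2}$. With \eqref{eq:omega}, this proves \eqref{eq:cacc}. The case $\beta=0$ reads
\begin{equation}\label{eq:H0}
H_0\le CI+C_R\eta .
\end{equation}

\medskip\noindent\emph{Step 2: the multiplier.}
Let $0\le\vartheta\le1$ be a cutoff supported in the collar, with $\vartheta=1$ for $|s|\le c_0L/2$ and $|\nabla\vartheta|\le C/L$. Put
\[
V=\vartheta\,\Big(\int_0^s\psi\Big)\nabla s,\qquad Xv=V\cdot\nabla v+\tfrac12\vartheta\psi\,v .
\]
Then $|V|\le\min(|s|,R)$ and $\nabla V=\vartheta\psi\,\nabla s\otimes\nabla s+O(R/L)$. Integration by parts gives
\begin{align*}
(-\Delta v-\omega^2v,Xv)
&=\int(\nabla V)\nabla v\cdot\nabla v+\tfrac12\int(\vartheta\psi-\operatorname{div}V)(|\nabla v|^2-\omega^2v^2)
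+\tfrac12\int v\,\nabla(\vartheta\psi)\cdot\nabla v\\
&=\int\vartheta\big(\psi\,|\partial_sv|^2+\tfrac12\psi'\,v\,\partial_sv\big)+O(C_R/L).
\end{align*}
Write $e=C(H_\beta+\eta)+C_R/L$, where the constants may change from line to line. By \eqref{eq:near}, the region $s<0$ contributes at most $e$ to the last integral. By \eqref{eq:near} and the trace theorem, $\int_{\partial\Omega}v^2\le e$. For $r\in\{1,R\}$ define
\[
\mathcal D=\int_\Omega\vartheta\psi|\partial_sv|^2,\qquad
Z_r=\int_\Omega\frac{\vartheta\psi}{r+s}\,v\,\partial_sv,\qquad
I_r=\int_\Omega\frac{\vartheta\psi}{(r+s)^2}\,v^2 .
\]
Then $|Z_r|\le(I_r\mathcal D)^{1/2}$. In $\Omega$ we have $\psi'=-M\psi/(R+s)$. The divergence theorem for the field $\vartheta\psi(r+s)^{-1}v^2\nabla s$ in $\Omega$ therefore gives
\[
(M+1)I_R\le2Z_R+e,\qquad I_1\le2Z_1+e .
\]
The second inequality implies $I_1\le4\mathcal D+e$. The first implies
\[
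Z_R\le\frac{\mathcal D}{M+1}+\frac{M+1}4I_R\le\frac{\mathcal D}{M+1}+\frac{Z_R}2+e,
\qquad\text{so}\qquad Z_R\le\frac{2\mathcal D}{M+1}+e .
\]
Consequently
\[
(-\Delta v-\omega^2v,Xv)\ge\mathcal D-\frac M2Z_R-e\ge\frac{\mathcal D}{M+1}-e .
\]
Next, $I\le2I_1+e$. Indeed $\int\psi\js^{-2}(v-w)^2\le CH_\beta$ by \eqref{eq:J}, and $\psi\le C_R/L$ where $\vartheta<1$.

On the right of \eqref{eq:quasi}, we have $|(Jh,Xv)|\le C_R\eta$. Since $|Xv|\le\js|\nabla v|+|v|$, we also have $|(Gw,Xv)|\le e$ by \eqref{eq:near}. Testing \eqref{eq:quasi} with $Xv$ thus yields
\begin{equation}\label{eq:mor}
I\le C|(\rho(D)v,Xv)|+CH_\beta+C_R\eta .
\end{equation}

\medskip\noindent\emph{Step 3: the dispersive term.}
Now put $\zeta=\psi^{1/2}$, $F=\nabla v$ and $W=\|\zeta\nabla F\|^2$. By Taylor's formula, $\rho(\xi)=\varrho(\xi)\xi\cdot\xi$ for a real symmetric even matrix $\varrho\in C_c^\infty$ with $\varrho(0)=0$. The kernel $\kappa$ of $\varrho(D)$ is an even Schwartz function with zero integral. With $\delta_zF=F(\cdot+z)-F$, we thus have
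\[
\varrho(D)F=\int\kappa(z)\delta_zF\,dz,\qquad
(\varrho(D)F,F')=-\frac12\int(\kappa(z)\delta_zF,\delta_zF')\,dz .
\]
In particular $\|\zeta\varrho(D)F\|^2\le CW$. Write
\[
(\rho(D)v,Xv)=\big(\varrho(D)F,\ V\cdot\nabla F+(\nabla V)F+\tfrac12\nabla(\vartheta\psi v)\big).
\]
By \eqref{eq:J}, the last two terms contribute at most $CW^{1/2}(H_0+I)^{1/2}+C_R/L$. For the first term use
\[
\delta_z(V\cdot\nabla F)=V\cdot\nabla\delta_zF+\delta_zV\cdot\nabla F(\cdot+z),\qquad
(\kappa\delta_zF,V\cdot\nabla\delta_zF)=-\tfrac12\big(\kappa\delta_zF,(\operatorname{div}V)\delta_zF\big).
\]
Since $|\nabla V|\le C(\psi+R/L)$ and $\psi$ is moderate, this term is at most $CW+C_R/L$. Hence
\begin{equation}\label{eq:disp}
|(\rho(D)v,Xv)|\le CW+CW^{1/2}(H_0+I)^{1/2}+C_R\eta .
\end{equation}

It remains to bound $W$. Let $\check\rho$ be the kernel of $\rho(D)$. For each component $F_j$,
\[
(p(D)\zeta F_j,\zeta F_j)=(p(D)F_j,\zeta^2F_j)+\int|\nabla\zeta|^2F_j^2
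-\frac12\iint\check\rho(x-y)(\zeta(x)-\zeta(y))^2F_j(x)F_j(y)\,dx\,dy .
\]
The left side is at least $\frac12\|\nabla(\zeta F_j)\|^2$. The last two terms are $O(R^{-2}\|\zeta F\|^2)$, because $|\nabla\zeta|\le C\zeta/R$. Moreover
\[
\sum_j(p(D)F_j,\zeta^2F_j)=-(p(D)v,\operatorname{div}(\zeta^2F)).
\]
It follows that $W\le C\|\zeta\,p(D)v\|^2+CR^{-2}\|\zeta F\|^2$. By \eqref{eq:J}, \eqref{eq:quasi}, \eqref{eq:near}, \eqref{eq:omega} and \eqref{eq:H0},
\begin{equation}\label{eq:W}
W\le CH_\beta+CR^{-2}I+C_R\eta .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Combine \eqref{eq:mor}, \eqref{eq:disp}, \eqref{eq:W} and \eqref{eq:H0}. For $0<\nu<1$, Young's inequality gives
\[
I\le C\nu I+C\nu^{-1}(H_\beta+R^{-2}I+C_R\eta).
\]
Fix $\nu$ small. For all large $R$ we get $I\le CH_\beta+C_R\eta$. Insert this into \eqref{eq:cacc}, choose $\beta>0$ small, and then fix $R$ large. This gives $H_\beta\le C\eta$.

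By \eqref{eq:near}, the first two terms of $\Gamma(w)^2$ are at most $C\eta$. For the third we use Plancherel's theorem. The region $|\xi|\le2\omega$ contributes at most $C\omega^{2m+2}\|\nabla v\|^2$. On the rest of $\operatorname{supp}\sigma$ we have $|\xi|^{m+2}\le C(p(\xi)-\omega^2)$, so that region contributes at most $C\|Gw+Jh\|^2\le C\eta$.
\end{proof}

\begin{corollary}\label{cor:time}
If a wave $u$ has frequencies in $[0,\bar\omega]$ with $\bar\omega\le1$, then for $t>0$
\[
\int_0^t\Gamma(u(t'))^2\,dt'\le C\big(1+t/L+t\bar\omega^{2m+2}\big)E(u).
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:packet} extends to complex $w$ by taking real and imaginary parts. It suffices to treat $u=\sum_jc_je^{it'\omega_j}\varphi_j$, with $\fm$-orthonormal eigenfunctions $\varphi_j$. Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. The Fourier transform in time of $\chi(t'/t)u(t')$ is
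\[
w_\tau=t\sum_jc_j\hat\chi(t(\tau-\omega_j))\varphi_j .
\]
Its frequencies lie in a subinterval of $[0,\bar\omega]$ of length at most $2/t$. Also $\int\fa(w_\tau,\overline{w_\tau})\,d\tau=Ct\sum\omega_j^2|c_j|^2$. Apply Proposition~\ref{prop:packet} to each $w_\tau$, and then Plancherel's theorem.
\end{proof}

\subsection{Comparison of the two evolutions}

From now on a tilde marks the operators and the symbol of the effective model. For $w$ in the heterogeneous model and $v$ in the effective model, set
\[
\pi(w,v)=(Jw,\tilde Jv),\qquad \fr(w,v)=\pi(\A w,v)-\pi(w,\tilde\A v).
\]
Since $\pi(w,v)=(w,\B\sigma(D)v)=(\sigma(D)Jw,v)$, Lemma~\ref{lem:adapt} gives
\begin{equation}\label{eq:pi}
|\pi(w,v)|\le C\|w\|\|v\|,\qquad
|\pi(w,v)-(w,v)|\le C\min\big(\|w\|\|\nabla v\|,\ \|\nabla w\|\|v\|\big).
\end{equation}
By \eqref{eq:G},
\[
\fr(w,v)=\big((p-\tilde p)(D)Jw,\tilde Jv\big)-(Gw,\tilde Jv)+(Jw,\tilde Gv).
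\]
Definition~\ref{def:family}(ii) gives $|p-\tilde p|\le C|\xi|^{2m+4}$. Hence
\begin{equation}\label{eq:r}
|\fr(w,v)|\le C\,\Gamma(w)\,\tilde\Gamma(v).
\end{equation}
For a wave $u$ of either model, let $\N(u)^2=\sum_{\omega_j\le1}\omega_j^{4m+4}E_j(u)$, as in \eqref{eq:spec}.

\begin{proposition}\label{prop:comp}
Let $u$ and $v$ be finite energy solutions of the heterogeneous and effective models, without source. Then $S=\pi(\dot u,v)-\pi(u,\dot v)$ satisfies, for $t\ge0$,
\[
|S(t)-S(0)|\le C\Big(1+\frac tL\Big)E(u)^{1/2}E(v)^{1/2}
+Ct\min\big(\N(u)E(v)^{1/2},\,E(u)^{1/2}\N(v)\big).
\]
\end{proposition}

\begin{proof}
By density we may assume that $u$ and $v$ are waves. Then $\dot S=-\fr(u,v)$. We split both at frequency $1$ and use bilinearity.

\emph{High frequencies.} If both waves have frequencies above $1$, then \eqref{eq:pi} gives $|S|\le CE(u)^{1/2}E(v)^{1/2}$. Suppose that $u$ has frequencies above $1$ and $v$ has frequencies at most $1$. The same bound holds for $\pi(u,\dot v)$. For the other term put $z=\A^{-1}\dot u$, so that
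\[
\pi(\dot u,v)=\fr(z,v)+\pi(z,\tilde\A v).
\]
By \eqref{eq:crude}, $\Gamma(z)+\|z\|\le CE(u)^{1/2}$ and $\tilde\Gamma(v)+\|\tilde\A v\|\le CE(v)^{1/2}$. So again $|S|\le CE(u)^{1/2}E(v)^{1/2}$. The opposite case is symmetric.

\emph{Low frequencies.} For $j\ge0$, let $u_j$ and $v_j$ be the parts of $u$ and $v$ with frequencies in $(2^{-j-1},2^{-j}]$. Let $S_{jl}$ be the quantity $S$ formed with $u_j$ and $v_l$. If $|j-l|\le1$, then \eqref{eq:r} and Corollary~\ref{cor:time} give
\[
|S_{jl}(t)-S_{jl}(0)|\le C\big(1+t/L+t\,2^{-(2m+2)j}\big)E(u_j)^{1/2}E(v_l)^{1/2}.
\]
By the Cauchy--Schwarz inequality, these terms add up to at most the stated bound.

If $|j-l|\ge2$, then $S_{jl}$ is a trigonometric sum whose frequencies have modulus at least $\gamma=2^{-\min(j,l)-2}$. Bohr's inequality for such sums states that $\sup|S_{jl}|\le C\gamma^{-1}\sup|\dot S_{jl}|$. (Indeed, $S_{jl}$ is the convolution of $\dot S_{jl}$ with a kernel of $L^1$ norm $C/\gamma$.) A nonzero block $u_j$ has $2^{-j}\ge c/L$. So Proposition~\ref{prop:packet}, with $\omega=0$ and $\delta=2^{-j}$, gives $\Gamma(u_j)^2\le C2^{-j}E(u_j)$ at all times, and likewise for $v_l$. Therefore
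\[
\sup|S_{jl}|\le C\,2^{-|j-l|/2}E(u_j)^{1/2}E(v_l)^{1/2}.
\]
These terms add up to at most $CE(u)^{1/2}E(v)^{1/2}$.
\end{proof}

\subsection{Proof of the a priori error estimate (Theorem \ref{thm:main})}

\emph{Part (b).} Let $u$ and $\tu$ be the two solutions, fix $t$, and put $z=u(t)-\tu(t)$. Let $y$ solve the heterogeneous problem without source, with $y(t)=0$ and $\dot y(t)=z$. Then $E(y)=\|z\|^2$. Write $S_0[v]=(\dot y,v)-(y,\dot v)$. The quantity $S_0[u]$ is constant in time, and $u$ and $\tu$ have the same data. Hence
\[
\|z\|^2=S_0[u](t)-S_0[\tu](t)=S_0[\tu](0)-S_0[\tu](t).
\]
By \eqref{eq:pi}, $S_0[\tu]$ differs from the quantity $S$ formed with $y$ and $\tu$ by at most $C\|z\|E(\tu)^{1/2}$. Proposition~\ref{prop:comp} now gives
\[
\|z\|\le C(1+t/L)E(\tu)^{1/2}+Ct\,\N(\tu).
\]
In the original variables this is \eqref{eq:spec}.

\emph{Part (a).} We bound $\N$ by the Boussinesq trick. Let $\Pi$ be the spectral projection of $\tilde\A$ on the frequencies at most $1$. For $\varphi\in C_c^\infty(\Omega)$ and $z$ in the range of $\Pi$, the definition of $\tilde\A$ gives
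\begin{equation}\label{eq:trick}
(\varphi,\tilde\A z)=(P(D)\varphi,z)-\big((Q(D)-1)\varphi,\tilde\A z\big).
\end{equation}
Both $P$ and $Q-1$ vanish to second order at the origin.

Let $j\in\{m+1,m+2\}$ and $v\in C_c^\infty(\Omega)$. Start from $\tilde\fm(v,\tilde\A^jz)=(Q(D)v,\tilde\A^jz)$ and substitute \eqref{eq:trick} $j$ times. The result is a sum of terms $(q(D)v,\tilde\A^iz)$ with $0\le i\le j$. Each polynomial $q$ vanishes to order $2j$ and has degree at most $2m+j(2m+2)\le K$. As $\|\tilde\A^iz\|^2\le C\tilde\fm(z,z)$, duality gives
\[
\tilde\fm(\tilde\A^j\Pi v,\tilde\A^j\Pi v)^{1/2}\le C\sum_{k=2j}^K\|\nabla^kv\| .
\]
This extends to $v\in H^K_0(\Omega)$ by density.

Return to the original variables, where $\eps\le1$. The last inequality says that the powers $m+1$ and $m+2$ of the effective operator, applied to $\Pi v$, are bounded by $C\|v\|_{H^K}$. By interpolation, so is the power $m+3/2$. Thus
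\[
E^{1/2}+\N\le C(\|u_0\|_{H^K}+\|u_1\|_{H^K}),
\]
and \eqref{eq:main} follows from \eqref{eq:spec} when $f=0$. Because the source in \eqref{eq:eff} is $Q(\eps D)f$, Duhamel's formula uses the data $(0,f(t'))$ in both problems. This gives the general case. \qed

\subsection{Proof of the eigenvalue estimate (Theorem \ref{thm:eig})}

We work again with $\eps=1$. Let $\omega$ be the smaller of the $k$-th frequencies of the two models. It is small when $\delta_0$ is small. Call $\A_1$ the operator that has this frequency and $\A_2$ the other one. Proposition~\ref{prop:comp} and \eqref{eq:pi} are symmetric in the two models, so we write the argument belonging to $\A_1$ first in $\pi$. Let $\|\cdot\|_i$ be the $\fm$-norm of model $i$, and put
\[
\eta=L^{-1}+\omega^{2m+2},\qquad \delta=C_*\eta\,\omega ,
\]
with $C_*\ge1$ to be chosen. We claim that the $k$-th frequency of $\A_2$ is at most $\omega+\delta$.

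Let $w$ lie in the span of the first $k$ eigenfunctions of $\A_1$, and let $v$ have finite norm $\|v\|_2$. Apply Proposition~\ref{prop:comp} to the solutions
\[
t'\mapsto\cos(t'\sqrt{\A_1})w\qquad\text{and}\qquad t'\mapsto\A_2^{-1/2}\sin\big((t-t')\sqrt{\A_2}\big)v .
\]
This gives, for all real $t$,
\begin{equation}\label{eq:cos}
\big|\pi\big(\cos(t\sqrt{\A_1})w,v\big)-\pi\big(w,\cos(t\sqrt{\A_2})v\big)\big|
\le C(1+\eta|t|)\,\omega\,\|w\|_1\|v\|_2 .
\end{equation}
Mollifying an indicator function at scale $\delta$ produces an even function $\Phi$ that equals $1$ on $[-\omega,\omega]$, vanishes outside $[-\omega-\delta,\omega+\delta]$, and satisfies
\[
\int|\hat\Phi|\,dt\le C\log(2+\omega/\delta)\le C|\log\omega|,\qquad\int|t\hat\Phi|\,dt\le C/\delta .
\]
Integrate \eqref{eq:cos} against $\hat\Phi$. Since $\Phi(\sqrt{\A_1})w=w$,
\[
\big|\pi(w,v)-\pi\big(w,\Phi(\sqrt{\A_2})v\big)\big|\le C\big(\omega|\log\omega|+C_*^{-1}\big)\|w\|_1\|v\|_2 .
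\]
If the claim fails, $\Phi(\sqrt{\A_2})$ has rank less than $k$. We can then choose $w\ne0$ such that $\pi(w,\Phi(\sqrt{\A_2})v)=0$ for all $v$.

Take $v=(1-\theta)J_1w\in C_c^\infty(\Omega)$, where $J_1$ is the operator $J$ of model $1$. Then $\|v\|_2\le C\|w\|$. For small $\omega$ we have $\|w\|_1\le C\|w\|$ and $\|\nabla w\|\le C\omega\|w\|$. By \eqref{eq:J} and \eqref{eq:hardy}, $\|v-w\|\le C\omega\|w\|$. So \eqref{eq:pi} gives $\pi(w,v)\ge(1-C\omega)\|w\|^2$. This contradicts the previous display when $C_*$ is large and $\delta_0$ is small, and the claim is proved.

The two $k$-th frequencies therefore differ by at most $C\eta\omega$. As $\eta\le2$, their squares differ by at most $C\eta\omega^2$. Undoing the scaling proves the theorem. \qed

\section{Conclusion}

The positivity obtained from the Boussinesq trick turns effective wave equations of any order into well-posed boundary value problems. With clamped conditions, they describe waves in a bounded periodic medium on arbitrary timescales, with an error of order $\eps$ per crossing of the domain. They also give the Dirichlet eigenvalues well beyond the range of the homogenized operator. The boundary enters the proof only through the energy within one period of it, which is why no boundary layer is needed.

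The results concern scalar equations, Dirichlet conditions and the $L^2$ norm. Step~2 of Proposition~\ref{prop:packet} uses the scalar structure and the vanishing of the trace, so systems and Neumann conditions are not covered. By Section~\ref{sec:example}, going past $t\sim L/\eps$ requires in general a boundary condition that records where $\partial\Omega$ cuts the lattice.

\end{document}
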